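\documentclass[a4paper, 10pt, twoside, notitlepage]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\p}{\partial}
\newcommand{\D}{\Delta}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Id}{Id}

\title[Sublinear Unique Continuation by Monotonicity]{A Short Proof of Unique Continuation for Sublinear Elliptic Equations Based on a Monotonicity Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of R\"uland's theorem on weak and strong unique continuation, and on unique continuation from measurable sets, for elliptic equations with Lipschitz metrics and general sublinear potentials. One differential inequality for a Weiss type functional replaces the Carleman estimates and yields the first two properties at once. The third follows from the same inequality by testing the Rellich identity with the gradient of a convex function. The argument needs fewer assumptions on the nonlinearity and includes the endpoint $q=1$.
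\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the size of the zero set of solutions to elliptic equations with \emph{sublinear potentials}. For a solution $u$ in a connected open set $\Omega\subset\R^n$ we consider three conditions:
\begin{itemize}
\item[(a)] $u$ vanishes on a ball contained in $\Omega$.
\item[(b)] $u$ vanishes of infinite order at some $x_0\in\Omega$, i.e. $\lim\limits_{r\to0}r^{-m}\int_{B_r(x_0)}u^2dx=0$ for all $m\in\N$.
\item[(c)] $u$ vanishes on a set of positive Lebesgue measure.
\end{itemize}
One speaks of the \emph{weak unique continuation property} (WUCP), the \emph{strong unique continuation property} (SUCP) or the \emph{unique continuation property from measurable sets} (MUCP) if (a), (b) or (c), respectively, forces $u\equiv0$.

For linear equations with Lipschitz metrics, these properties are classically obtained from Carleman estimates \cite{AKS62,KT01} or from the frequency function \cite{GL86}. The linear theory does not apply to
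\begin{align}\label{eq:intro}
-\D u=|u|^{q-1}\sgn(u),\quad q\in[1,2),
\end{align}
because the potential $|u|^{q-2}$ is too singular on the zero set. The sign also matters: if it is reversed, a multiple of $\max\{x_1,0\}^{2/(2-q)}$ is a solution. Soave and Weth \cite{SW18} proved the WUCP for a general class of equations modelled on \eqref{eq:intro}. R\"uland \cite{R18} then treated the SUCP and the MUCP for $q\in(1,2)$ by means of nonlinear Carleman estimates. For the Laplacian, her proof of the SUCP was somewhat simplified in \cite{BGM19}.

The work closest to ours is that of Soave and Terracini \cite{ST18}. They deduced the SUCP for \eqref{eq:intro} and its two-phase variants from a functional of Weiss type \cite{W99,GP09} with a large homogeneity parameter. Their method was extended to two different powers in \cite{ST22}, and to the heat operator with general sublinear terms in \cite{AB20}; see also \cite{L26} for harmonic functions with Neumann conditions. In these arguments the principal part has constant coefficients. Here we show that a small modification of the functional accommodates Lipschitz metrics, and that the resulting inequality also leads to the MUCP.

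\subsection{The results}
Throughout, $\Omega\subset\R^n$ is open and connected (connectedness is implicit in \cite{R18}), $V\in L^\infty(\Omega)$ and $q\in[1,2)$.

\subsubsection{The model case}
For the Laplacian and a pure power the result reads as follows.

\begin{thm}\label{thm:model}
Let $u\in H^1_{loc}(\Omega)\cap L^\infty_{loc}(\Omega)$ solve $\D u+|u|^{q-1}\sgn(u)=Vu$ in $\Omega$. If one of the conditions (a), (b), (c) holds, then $u\equiv0$.
\end{thm}

To explain the mechanism, which is that of \cite{ST18}, let $V=0$, $F(u)=|u|^q/q$ and
\begin{align*}
G(r)=\int_{B_r}\big(2F(u)-|\nabla u|^2\big)+\frac{\tau}{r}\int_{\p B_r}u^2 .
\end{align*}
The Rellich identity gives
\begin{align}\label{eq:model}
rG'=(n-2+2\tau)G-\frac2r\int_{\p B_r}(x\cdot\nabla u-\tau u)^2-\big(2\tau(2-q)-4\big)\int_{B_r}F(u).
\end{align}
If $u\not\equiv0$ on $\p B_{r_0}$, then for large $\tau$ we have $G(r_0)>0$, and $r^{2-n-2\tau}G$ is non-increasing. Hence $G$ decays at most polynomially as $r\to0$.

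\subsubsection{Variable coefficients and more general sublinear terms}
Let $a:\Omega\to\R^{n\times n}$, let $f:\Omega\times\R\to\R$ be locally bounded, and set $F(x,s)=\int_0^sf(x,t)dt$. We assume that, for some positive constants $\lambda,\Lambda,\epsilon_0,\kappa_1,\kappa_2$ and all $x\in\Omega$:
\begin{itemize}
\item[(A)] $a$ is symmetric and Lipschitz continuous, and $\lambda\Id\le a\le\Lambda\Id$.
\item[(F1)] $f(x,0)=0$, and $0<sf(x,s)\le qF(x,s)$ for $0<|s|<\epsilon_0$.
\item[(F2)] $F(x,\pm\epsilon_0)\ge\kappa_2$.
\item[(F3$'$)] $F(\cdot,s)\in C^1(\Omega)$ and $|\nabla_xF(x,s)|\le\kappa_1F(x,s)$ for $|s|<\epsilon_0$.
\item[(F4$'$)] $f(x,\cdot)$ is continuous on $\{0<|s|<\epsilon_0\}$.
\end{itemize}
We write $\hat f(x)=f(x,u(x))$ and $\hat F(x)=F(x,u(x))$. As in \cite{R18}, measurability of $\hat f$ is part of the notion of a weak solution.

\begin{thm}\label{thm:main}
Under these assumptions, let $u\in H^1_{loc}(\Omega)\cap L^\infty_{loc}(\Omega)$ be a weak solution of
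\begin{align}\label{eq:main}
\dv(a\nabla u)+\hat f=Vu\ \mbox{ in }\Omega .
\end{align}
If one of the conditions (a), (b), (c) holds, then $u\equiv0$.
\end{thm}

This contains Theorem \ref{thm:model} and \cite[Theorems 1 and 3]{R18}. In \cite{R18} there are additional bounds on $\nabla_xf$ and $s\p_sf$, and the cases (b) and (c) also require $q>1$ and $|f(x,s)|\le C|s|^{p-1}$ for some $p\in(1,2)$.

The proof rests on two observations. First, all errors caused by the metric are absorbed if $\tau$ is replaced by $\tau\exp(-Mr)$ in the definition of $G$. This factor is the analogue of the exponential correction of the frequency in \cite{GL86}. The cases (a) and (b) then follow from one computation with one fixed value of $\tau$. No Carleman estimate, conjugation or cut-off of $u$ is needed, and neither are the geodesic coordinates of \cite{AKS62} or a prior proof of the WUCP.

Second, keeping the last term in \eqref{eq:model} shows that $2\hat F-a\nabla u\cdot\nabla u$ is comparable to the energy density, on average, wherever the zero set is very dense. This is the key to (c).

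\begin{rmk}\label{rmk:gap}
For linear equations, (c) reduces to (b) by the inequalities of Caccioppoli and Sobolev at a density point of the zero set \cite{FG92}. The version of this reduction in \cite[Section 4.3]{R18} (we refer to the arXiv text) bounds $\||u|^{(p-1)/2}\|_{L^2(B_{2r})}$ by a multiple of $\|u\|_{L^2(B_{2r})}$. H\"older's inequality only gives the power $(p-1)/2<1$ of the latter norm, and iterating such a bound does not give vanishing of infinite order. Section \ref{sec:c} therefore supplies a different argument for this step. For \eqref{eq:intro} itself, the MUCP also follows from the blow-up analysis of the nodal set in \cite{ST18}.
\end{rmk}

\subsection{Outline of the article}
Section \ref{sec:prelim} collects the pointwise facts that we need. The monotonicity formula is proved in Section \ref{sec:mono}, directly for variable coefficients. In Section \ref{sec:proofs} we deduce the three unique continuation properties.

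\section{Preliminaries}\label{sec:prelim}

Let $u$ solve \eqref{eq:main}. Since $a$ is Lipschitz and $Vu-\hat f$ is locally bounded, interior regularity \cite[Chapters 8 and 9]{GT} gives $u\in W^{2,p}_{loc}$ for all $p<\infty$. In particular $u\in C^1$.

The nonlinearity enters only through the following inequalities. With $\gamma=1-q/2>0$, almost everywhere in a neighbourhood of any zero of $u$,
\begin{align}\label{eq:struct}
u^2\le\hat F\le C|u|,\qquad 2\hat F-u\hat f+Vu^2\ge\gamma\hat F,\qquad|\nabla\hat F-\hat f\,\nabla u|\le C\hat F .
\end{align}
Indeed, by (F1) the quotient $F(x,s)/|s|^q$ does not increase as $s$ moves away from $0$, so (F2) gives $\hat F\ge\kappa_2|u/\epsilon_0|^q$. Thus $u^2$ is at most an arbitrarily small multiple of $\hat F$ where $|u|$ is small. With (F1) and the boundedness of $f$, this proves the first two assertions. Next, $\hat F$ is Lipschitz near a zero of $u$. Let $x$ be a point where it is differentiable. If $u(x)=0$, then $\hat F$ is minimal at $x$ and $\hat f(x)=0$, so the third assertion holds. Otherwise it follows by applying (F3$'$) and (F4$'$) to the two brackets in
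\begin{align*}
\hat F(y)-\hat F(x)=[F(y,u(y))-F(x,u(y))]+[F(x,u(y))-F(x,u(x))].
\end{align*}

We will work with the Lagrangian and the energy density
\begin{align*}
\ell:=2\hat F-a\nabla u\cdot\nabla u,\qquad e:=2\hat F+a\nabla u\cdot\nabla u .
\end{align*}
They satisfy $|\ell|\le e$ and $\ell+e=4\hat F$.

\begin{lem}[Rellich identity]\label{lem:rellich}
Let $X$ be a Lipschitz vector field and $(DX)_{ki}=\p_iX^k$. Almost everywhere in an open set where \eqref{eq:struct} holds,
\begin{align*}
\dv\big(\ell X+2(X\cdot\nabla u)\,a\nabla u\big)=\ell\dv X+2\nabla u\cdot(DX\,a\nabla u)+O(|X|e).
\end{align*}
\end{lem}

\begin{proof}
Expand the left hand side and use \eqref{eq:main}. The second derivatives of $u$ cancel, and the remainder is
\begin{align*}
X\cdot\big(2(\nabla\hat F-\hat f\,\nabla u)-(\nabla a^{ij})\p_iu\,\p_ju+2Vu\nabla u\big).
\end{align*}
By \eqref{eq:struct} this is $O(|X|e)$.
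\end{proof}

\section{The Monotonicity Formula}\label{sec:mono}

In this section we assume that $a(0)=\Id$ and that \eqref{eq:struct} holds near $\overline{B_{r_0}}$, where $r_0\le1$. With $\nu=x/|x|$ and $\mu=a\nu\cdot\nu$, we set
\begin{align*}
L(r)=\int_{B_r}\ell,\qquad E(r)=\int_{B_r}e,\qquad P(r)=\int_{B_r}\hat F,\qquad H(r)=\frac1r\int_{\p B_r}\mu u^2 .
\end{align*}
These functions are locally Lipschitz on $(0,r_0]$.

\begin{thm}\label{thm:mono}
There are $M,\tau_0>0$, depending only on $n$, $\|V\|_{L^\infty}$ and the constants in (A) and \eqref{eq:struct}, with the following property. Let $\tau\ge\tau_0$, $m=n+2\tau$ and
\begin{align*}
G(r):=L(r)+\tau\exp(-Mr)H(r).
\end{align*}
If $G(r_0)>0$, then
\begin{align}\label{eq:mono}
G(r)\ge\Big(\frac r{r_0}\Big)^mG(r_0)+\frac1{2m}P(r)\quad\mbox{ for }0<r\le r_0/2 .
\end{align}
\end{thm}

\begin{proof}
\emph{Step 1: Integration by parts.} Let
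\begin{align*}
I(r)=\int_{\p B_r}u\,a\nabla u\cdot\nu,\qquad Q(r)=r\int_{\p B_r}\mu^{-1}(a\nabla u\cdot\nu)^2 .
\end{align*}
For almost every $r$ we claim that
\begin{align}
I&\ge-L+\gamma P,\label{eq:I}\\
rH'&=(n-2)H+2I+O(rH),\label{eq:H}\\
rL'&=(n-2)L+4P-2Q+O(rE).\label{eq:L}
\end{align}
Multiplying \eqref{eq:main} by $u$ gives $I=-L+\int_{B_r}(2\hat F-u\hat f+Vu^2)$, and \eqref{eq:I} follows from \eqref{eq:struct}. For \eqref{eq:H}, differentiate $r^2H=\int_{B_r}\dv(u^2ax)$ and use $\dv(ax)=(n+O(|x|))\mu$.

For \eqref{eq:L} we use the customary field $X=ax/\mu$ (cf. \cite{GSVG14,FGS15}). Since $\mu-1=(a-\Id)\nu\cdot\nu$, with $a-\Id=O(|x|)$ and $D\nu=O(1/|x|)$, the matrix $a/\mu$ is Lipschitz and equals $\Id$ at the origin. Hence $DX=\Id+O(|x|)$. On $\p B_r$ we have $X\cdot\nu=r$ and $X\cdot\nabla u=r\mu^{-1}a\nabla u\cdot\nu$. Integrating Lemma \ref{lem:rellich} over $B_r$ thus yields
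\begin{align*}
rL'+2Q=\int_{B_r}(n\ell+2a\nabla u\cdot\nabla u)+O(rE)=(n-2)L+4P+O(rE).
\end{align*}

\emph{Step 2: The differential inequality.} Put $k=\tau\exp(-Mr)$, so that $G=L+kH$. We have
\begin{align*}
Q-2kI+k^2H=\frac1r\int_{\p B_r}\mu^{-1}(r\,a\nabla u\cdot\nu-k\mu u)^2\ge0 .
\end{align*}
Together with \eqref{eq:H} and \eqref{eq:L}, this gives
\begin{align*}
rG'\le(n-2)G+4P+2k(kH-I)-MrkH+C_0r(E+kH),
\end{align*}
where $C_0$ does not depend on $M$ or $\tau$. Now $kH-I\le G-\gamma P$ by \eqref{eq:I}, and $E=4P+kH-G$. Therefore
\begin{align*}
rG'\le(n-2+2k-C_0r)G+(2C_0-M)rkH+(4+4C_0-2\gamma k)P .
\end{align*}
We take $M=2C_0$ and define $\tau_0$ by $2\gamma\tau_0\exp(-M)=5+4C_0$. Then
\begin{align}\label{eq:ode}
(r^{-m}G)'\le-r^{-m-1}P\le0\quad\mbox{ almost everywhere on }\{G>0\}.
\end{align}

\emph{Step 3: Conclusion.} Let $(r_1,r_0]$ be the largest interval ending at $r_0$ on which $G>0$. There $r^{-m}G\ge r_0^{-m}G(r_0)>0$ by \eqref{eq:ode}, so continuity forces $r_1=0$. We integrate \eqref{eq:ode} from $r$ to $r_0$. As $P$ is non-decreasing and $\int_r^{2r}s^{-m-1}ds\ge r^{-m}/(2m)$, we obtain \eqref{eq:mono}.
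\end{proof}

\section{Proof of Theorems \ref{thm:model} and \ref{thm:main}}\label{sec:proofs}

It suffices to prove Theorem \ref{thm:main}. To centre the monotonicity formula at a point $y$, we substitute $x\mapsto y+a(y)^{1/2}x$. The new metric $a(y)^{-1/2}\,a\,a(y)^{-1/2}$ equals $\Id$ at the origin. The equation, (A) and \eqref{eq:struct} are preserved with constants independent of $y$, and $\ell$, $e$, $\hat F$ transform as scalars. We denote the resulting functions by $L_y,E_y,P_y,H_y,G_y$. Up to the common factor $\det a(y)^{-1/2}$, the first three are the integrals of $\ell$, $e$, $\hat F$ over the ellipsoid
\begin{align*}
B^y_r:=y+a(y)^{1/2}B_r .
\end{align*}

\subsection{Proof of Theorem \ref{thm:main}(a) and (b)}
Let $x_0$ be a zero of $u$ such that $u$ does not vanish identically near $x_0$. Choose a small $r_0$ with $H_{x_0}(r_0)>0$, and then $\tau\ge\tau_0$ with $G_{x_0}(r_0)>0$. Since $u\in C^1$, the number $G_y(r_0)$ depends continuously on $y$. By Theorem \ref{thm:mono} there are thus a neighbourhood $U$ of $x_0$ and $c>0$ such that
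\begin{align}\label{eq:key}
L_y(r)+\tau H_y(r)\ge cr^m+\frac1{2m}P_y(r)\quad\mbox{ for }y\in U,\ 0<r\le r_0/2 .
\end{align}
We multiply by $r$, integrate over $(0,s)$, and use $\ell\le2\hat F$ and $u^2\le\hat F\le C|u|$. This gives
\begin{align*}
s^{m+2}\le C\int_{B^y_s}|u|\quad\mbox{ for }y\in U,\ 0<s\le r_0/2 .
\end{align*}
By the Cauchy-Schwarz inequality, $u$ vanishes of infinite order at no point of $U$.

Now let $\Sigma$ be the set of points at which $u$ vanishes of infinite order. If $x_0\in\overline\Sigma\cap\Omega$, then $u(x_0)=0$, and by the preceding paragraph $u$ must vanish near $x_0$. So $\Sigma$ is open and closed in $\Omega$. Under (a) or (b) it is non-empty, whence $u\equiv0$. \qed

\subsection{Proof of Theorem \ref{thm:main}(c)}\label{sec:c}
We will test the Rellich identity with a small vector field whose divergence is at least one on a given set of small measure. The idea of pairing a positive, divergence-free tensor with an optimal transport map is taken from Serre \cite{S18}. Here a finite matching suffices, with the potential given by Rockafellar's formula \cite{Ro66}.

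\begin{lem}\label{lem:convex}
Let $t>0$ and let $S\subset\R^n$ be compact with $|S|<t^n$. Then there is a smooth convex function $\phi$ with $|\nabla\phi|\le C_nt$ in $\R^n$ and $\D\phi\ge1$ on $S$.
\end{lem}

\begin{proof}
We may assume $S\ne\emptyset$. For small $h>0$, cover $S$ by $N\le(t/h)^n$ cubes of side $h$. List their centres as $x_1,\dots,x_{2N}$, each centre occurring \emph{twice}. Pick distinct points $p_1,\dots,p_{2N}$ of $h\mathbb Z^n\cap[0,2t]^n$, and order them so that $\sum p_i\cdot x_i$ is maximal. Set
\begin{align*}
\psi(x)=\sup\big\{p_{i_1}\cdot(x_{i_2}-x_{i_1})+\dots+p_{i_{j-1}}\cdot(x_{i_j}-x_{i_{j-1}})+p_{i_j}\cdot(x-x_{i_j})\big\},
\end{align*}
where $(i_1,\dots,i_j)$ runs over all finite sequences of indices. By maximality, deleting a cycle of distinct indices does not decrease the sum. So $\psi$ is a maximum of finitely many affine functions, and $|\nabla\psi|\le2\sqrt n\,t$. Appending the index $i$ to a sequence shows that $\psi(x)\ge\psi(x_i)+p_i\cdot(x-x_i)$.

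Thus at each centre $\bar x$ the function $\psi$ has two subgradients $p,p'$ with $|p-p'|\ge h$. By convexity, $\nabla\psi\cdot\nu\ge\max\{p\cdot\nu,p'\cdot\nu\}$ on spheres around $\bar x$ with outer normal $\nu$. For almost every $s\in(h,2h)$, the non-negative measure $\D\psi$ therefore satisfies
\begin{align*}
\D\psi(B_{2h}(\bar x))\ge\int_{\p B_s(\bar x)}\nabla\psi\cdot\nu\ge\frac12\int_{\p B_s(\bar x)}|(p-p')\cdot\nu|\ge c_nh^n .
\end{align*}
Convolve $\psi$ with a non-negative mollifier which is at least $c_n'h^{-n}$ on $B_{(2+\sqrt n)h}$, and divide by $c_nc_n'$. The result is the desired function $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
Suppose that $u\not\equiv0$ and that $Z=\{u=0\}$ has positive measure. By the Lebesgue density theorem and Egorov's theorem, there is a compact set $K\subset Z$ with $|K|>0$ and
\begin{align}\label{eq:dense}
\lim_{s\to0}\ \sup_{x\in K}\frac{|B_s(x)\setminus Z|}{|B_s|}=0 .
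\end{align}
In particular $\nabla u=0$ on $K$, so $\ell=e=0$ on $K$. After an affine change of variables, $0\in K$ is a density point of $K$ and $a(0)=\Id$. By part (a), $u$ does not vanish identically near $0$. Hence \eqref{eq:key} holds with $x_0=0$.

\emph{Step 1: Positivity of the Lagrangian.} Let $\beta=1/(16m)$. We claim that there is $\delta>0$ such that, for $y\in U$ and $0<s\le r_0/2$,
\begin{align}\label{eq:pos}
|B_s^y\setminus Z|\le\delta|B_s^y|\quad\Longrightarrow\quad L_y(s)\ge\beta E_y(s).
\end{align}
Given $\theta>0$, we have $\int_{\p B_1}v^2\le\theta\int_{B_1}|\nabla v|^2$ for all $v\in H^1(B_1)$ for which $|\{v\ne0\}|$ is small enough. Otherwise there would be a bounded sequence in $H^1(B_1)$ which tends to zero in measure and whose traces have norm one in $L^2(\p B_1)$, contradicting the compactness of the trace operator. After scaling, the hypothesis in \eqref{eq:pos} thus gives $\tau H_y(s)\le\beta E_y(s)$ if $\delta$ is small. Since $4P_y=L_y+E_y$, \eqref{eq:key} then yields $L_y+\beta E_y\ge2\beta(L_y+E_y)$, which implies \eqref{eq:pos}.

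\emph{Step 2: Averaging at a variable scale.} Let $\sigma>0$ be a small number, to be fixed in Step 3, and let $r\le\sigma$ be small. Put $d(y)=\dist(y,K)\le|y|$ and
\begin{align*}
\Phi_z(y)=y+\sigma d(y)\,a(y)^{1/2}z\quad\mbox{ for }y\in B_{3r},\ z\in B_1 .
\end{align*}
The map $y\mapsto\Phi_z(y)-y$ vanishes at $0$ and has Lipschitz constant at most $C\sigma\le1/3$. So $\Phi_z$ is bi-Lipschitz onto an open set, and
\begin{align}\label{eq:Phi}
D\Phi_z=\Id+O(\sigma),\qquad B_r\subset\Phi_z(B_{2r}),\qquad\Phi_z(B_{3r})\subset B_{4r}.
\end{align}
For $y\notin K$, the map $z\mapsto\Phi_z(y)$ parametrizes $B^y_{\sigma d(y)}$. This ellipsoid lies in a ball of radius $2d(y)\le6r$ centred on $K$, and fills at least a fraction $c\sigma^n$ of it. By \eqref{eq:dense}, we may apply \eqref{eq:pos} to it once $r$ is small in terms of $\sigma$ and $\delta$. Hence
\begin{align}\label{eq:avg}
\int_{B_1}(\ell-\beta e)(\Phi_z(y))\,dz\ge0\quad\mbox{ for all }y\in B_{3r},
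\end{align}
the integrand being zero if $y\in K$.

\emph{Step 3: Decay of the energy.} Let $\epsilon\in(0,1)$. For small $r$ we have $|B_{2r}\setminus K|<(\epsilon r)^n$. Given a compact set $S\subset B_{2r}\setminus K$, let $\phi$ be the function from Lemma \ref{lem:convex} with $t=\epsilon r$. Take $\eta\in C_c^\infty(B_{3r})$ with $0\le\eta\le1$, $\eta=1$ on $B_{2r}$ and $|\nabla\eta|\le2/r$. Then
\begin{align*}
X=(\eta\nabla\phi)\circ\Phi_z^{-1},
\end{align*}
extended by zero, is Lipschitz and compactly supported in $B_{4r}$, and $|X|\le C\epsilon r$. Convexity gives $0\le D^2\phi\le(\D\phi)\Id$. By \eqref{eq:Phi}, and since $a=\Id+O(\sigma)$ in $B_{4r}$, both $DX$ and $DX\,a$ at the point $\Phi_z(y)$ are therefore of the form
\begin{align*}
\eta(y)D^2\phi(y)+O\big(\sigma\eta(y)\D\phi(y)+\epsilon\big).
\end{align*}
We integrate Lemma \ref{lem:rellich} over $B_{4r}$. The left hand side contributes zero. On the right we drop the non-negative term $2\eta\nabla u\cdot D^2\phi\nabla u$ and substitute $x=\Phi_z(y)$. As the Jacobian is $1+O(\sigma)$ and $|\ell|\le e$, we obtain
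\begin{align*}
\int_{B_{3r}}\eta(y)\D\phi(y)\,(\ell-C_1\sigma e)(\Phi_z(y))\,dy\le C\epsilon E(4r),
\end{align*}
with $C_1$ and $C$ independent of $\sigma,\epsilon,r,S$ and $z$.

Now fix $\sigma$ with $C_1\sigma\le\beta/2$ and integrate over $z\in B_1$. The weight $\eta\D\phi$ does not depend on $z$, is non-negative, and is at least one on $S$. So \eqref{eq:avg} gives
\begin{align*}
\frac\beta2\int_{B_1}\int_Se(\Phi_z(y))\,dy\,dz\le C\epsilon E(4r).
\end{align*}
We let $S$ exhaust $B_{2r}\setminus K$. Since $e\circ\Phi_z=0$ on $K$, the same bound holds with $B_{2r}$ in place of $S$. By \eqref{eq:Phi} we conclude that
\begin{align*}
E(r)\le C\epsilon E(4r)\quad\mbox{ for all }r\le r_\epsilon,
\end{align*}
where $r_\epsilon>0$ and $C$ does not depend on $\epsilon$. Given $j\in\N$, choosing $C\epsilon\le4^{-j}$ and iterating shows that $E(r)=O(r^j)$. As $u^2\le e$, the function $u$ vanishes of infinite order at $0$. Part (b) then gives $u\equiv0$, a contradiction.
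\end{proof}

\begin{rmk}
The symmetry of $a$ can be dropped. A Lipschitz antisymmetric part adds to the equation a term $W\cdot\nabla u$ with $W$ bounded and divergence-free. This contributes $O(|X|e)$ in Lemma \ref{lem:rellich}, and an error $\frac12\int_{\p B_r}u^2W\cdot\nu=O(rH)$ in \eqref{eq:I} for almost every $r$. Only the constants change.
\end{rmk}

\end{document}
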